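# Public Evidence and Common Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several agents observe a growing sample of correlated signals about a parameter, and each eventually learns it. When signals and parameter take finitely many values, the parameter is known to become approximate common knowledge. We determine what happens when the parameter is a real vector in a smooth statistical model. The agents commonly learn the connected set of parameters that their public signal cannot distinguish from the truth, and nothing finer. With $n$ agents, common $q$-belief in anything finer fails as soon as $q>1/n$, and this threshold is exact. The same argument shows that large samples select risk-dominant and potential-maximizing equilibria as global games do, without additive noise, ordered signals or independence across agents.

## 1. Introduction

When does evidence become common knowledge? People who must act together need more than confidence in a fact. Each must be confident that the others are confident, and so on. Cripps, Ely, Mailath and Samuelson (2008, henceforth CEMS) gave the basic answer. If two agents observe i.i.d. signals from finite sets, and each learns an unknown parameter, then the parameter becomes approximate common knowledge, however their signals are correlated.

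Their parameter takes finitely many values, whereas elasticities and treatment effects range over intervals. For such quantities, the theory of global games suggests the opposite conclusion (Carlsson and van Damme, 1993). But that theory assumes that an agent observes the parameter plus an error, and a data set is not of this form. It has more dimensions than the parameter. When signals are correlated, the part of the data that does not affect an agent's own estimate is informative about other people's estimates. She may be nearly certain that hers is the lowest, so the symmetry of beliefs that drives global games fails type by type. To our knowledge, the question of what is commonly learned in an ordinary parametric model has remained open.

We answer it for smooth models with finitely many signals. Take the parameters that induce the same distribution of the *public* signal as the truth, and call the connected component containing the truth its *public cell*. We show that every neighborhood of the public cell is commonly learned. A set whose closure omits part of the cell is not. Indeed, with probability tending to one, it fails to be common $q$-belief for every $q>1/n$. Thus, private evidence creates common knowledge only by choosing among separated possibilities. If there is no public signal, no proper closed set of parameters is commonly learned.

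The same argument applies to coordination games played after the data arrive. Potential-maximizing behavior spreads along the public cell from parameters at which it is dominant. The equilibrium selection of global games therefore follows from sampling alone.

Our approach has a parallel in Ellis and Spiegler (2024). Their researcher works under a simplifying assumption whenever an $f$-divergence deems it plausible, and convexity of the divergence determines how plausibility moves as beliefs are revised. We apply a similar device along the hierarchy of beliefs instead of along time. The assumption is that an agent's data are exactly what her estimate predicts, so that her history reduces to a point estimate. A divergence measures how far her data are from satisfying it. Her forecast of other agents' data is an average, so by convexity she expects the assumption to be more plausible for them than for herself.

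This observation drives both halves of the characterization. It makes the event that everyone passes a plausibility test self-evident, which gives the positive result. It also implies that if we penalize types for implausibility, the most extreme type who shares a common belief is a plausible one. Around that type the model is a Gaussian location model, in which an adding-up identity gives the negative result.

### Related literature

Cripps (2024) extends CEMS to parameters that agents cannot identify on their own. Cripps et al. (2013) allow dependence over time, Frick, Iijima and Ishii (2023) find the speed of common learning, and Rospuskova, Tamuz and Zhang (2026) study a network version. These papers have finitely many states. The idea that forecasts of others' frequencies contract is due to CEMS, and Frick et al. express it through Kullback-Leibler (KL) divergence.

Selection with additive noise is due to Carlsson and van Damme (1993) for $2\times2$ games and to Frankel, Morris and Pauzner (2003) for games with complementarities. Oury (2013) allows multidimensional states, and Hellwig (2002) studies public information with normal noise. Morris, Shin and Yildiz (2016) replace additive noise by common certainty of nearly uniform rank beliefs, which we do not assume. Step 4 of our Lemma 2 adapts this literature's idea of summing the incentives of threshold types. Our "ceilings" are a one-sided variant of the local and monotone potential maximizers of Frankel et al. and Morris and Ui (2005).

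We also use Berk's (1966) description of posteriors, Le Cam's local Gaussian approximation, and the technique of touching an upper limit with a test function (Barles and Souganidis, 1991).

## 2. A Model

There are $n\ge2$ agents. A parameter $\theta$ is drawn from a box $\Theta\subset\mathbb R^d$, a product of nondegenerate compact intervals. The common prior has a continuous, strictly positive density $\pi$.

In each period a signal profile $x=(x_1,\dots,x_n)$ is drawn from a finite set $S$ according to $\nu_\theta$, independently across periods. Agent $i$ observes $x_i$. The probabilities $\nu_\theta(x)$, $x\in S$, are strictly positive and infinitely differentiable on an open set containing $\Theta$. Agent $i$'s marginal is $\nu^i_\theta$. Her *type* at date $T$ is her history $h_i$ of $T$ signals. We write $\mathbb P$ for the ex-ante probability and $\mathbb P_\theta$ for the probability given $\theta$.

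The *public signal* $w$ is the finest function on $S$ that every agent can compute from her own signal. Its distribution is $g(\theta)$. We make two assumptions.

**A1.** For each $i$, the map $\theta\mapsto\nu^i_\theta$ and its derivative are injective on $\Theta$.

**A2.** If $f_1(x_1)+\dots+f_n(x_n)=0$ on $S$, then each $f_i$ is a function of $w$.

Fix $q\in(0,1)^n$. For an event $E$, let $B(E)$ be the event that $\mathbb P(E\mid h_i)\ge q_i$ for every $i$. Following Monderer and Samet (1989), $E$ is *common $q$-belief* on
$$C^q_T(E)=\bigcap_{k\ge1}B^k(E).$$
This is the largest event $G$ with $G\subseteq B(G)\cap B(E)$. A set $U\subseteq\Theta$ is *commonly learned at* $\theta^*$ if $\mathbb P_{\theta^*}(C^q_T(U))\to1$ for every $q$. The parameter $\theta^*$ itself is commonly learned if all its neighborhoods are.

**Definition 1.** Let $Z(\theta^*)=\{\theta\in\Theta:g(\theta)=g(\theta^*)\}$. The *public cell* $K(\theta^*)$ is the connected component of $Z(\theta^*)$ that contains $\theta^*$.

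Let $r$ be the largest rank of the derivative of $g$ on its domain. An interior parameter $\theta^*$ is *regular* if at every point of $Z(\theta^*)$, the derivative of $g$ along the smallest face of $\Theta$ containing that point has rank $r$. Here $\Theta$ counts as a face of itself.

### 2.1. An example: A contaminated public trial

We adapt an example of Ellis and Spiegler to several researchers. Let $\Theta=[0.1,0.9]^2$, where $\theta_1$ and $\theta_2$ are the success rates of two treatments. In each period a public trial, which mixes up the treatments, succeeds with probability $(\theta_1+\theta_2)/2$. Each researcher also runs one private trial of each treatment. All trials are independent given $\theta$.

Every researcher learns both rates. The public cell is the segment on which $\theta_1+\theta_2$ takes its true value. An interior parameter is regular unless this segment ends at corners of the square, that is, unless $\theta_1^*+\theta_2^*=1$.

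### 2.2. Discussion

A1 says that each agent can identify the parameter and has nonsingular Fisher information. Failures of common learning are therefore never failures of individual learning.

With two agents, A2 holds by the definition of $w$, so correlation is unrestricted, as in CEMS. With more agents, it holds whenever the profiles consistent with each public signal form a product set. This again allows arbitrarily strong correlation, but it excludes information shared exactly by a proper subgroup of agents.

Regularity excludes degenerate level sets. Without a public signal, $r=0$, every interior parameter is regular, and its public cell is $\Theta$.

## 3. The Limits of Common Learning

### 3.1. The public trial continued

Suppose that $\theta_1^*>\theta_2^*$. Every researcher becomes sure that the first treatment is better. If there were two researchers and the prior were supported on a finite grid, however fine, this fact would be commonly learned, by CEMS.

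On the square, however, the public cell always contains parameters at which the second treatment is better. The next result implies that at every regular parameter, the ranking fails to become common belief at any level above $1/n$. The researchers commonly learn the contaminated quantity $\theta_1+\theta_2$ and nothing more.

### 3.2. A general characterization

**Proposition 1.** *Let $\theta^*$ be regular and let $U$ be open in $\Theta$.*

*(i) If $K(\theta^*)\subseteq U$, then $U$ is commonly learned at $\theta^*$.*

*(ii) If $K(\theta^*)\not\subseteq\overline U$, then $\mathbb P_{\theta^*}(C^q_T(U))\to0$ whenever $\sum_iq_i>1$.*

*In particular, $\theta^*$ is commonly learned if and only if $r=d$, that is, if and only if the public signal has nonsingular Fisher information at $\theta^*$.*

The precision of private signals and the strength of their correlation play no role. Private evidence does matter in part (i), because the public signal alone cannot distinguish the components of $Z(\theta^*)$.

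For an intuition behind part (ii), suppose that common belief prevails on only part of the cell, and consider types at the edge of that part. Slide everyone's estimate toward the edge by the same amount. One agent reaches it first. Hence the probabilities with which marginal types believe that all others are still inside add up, on average, to one. They cannot all reach their thresholds $q_i$. The difficulty is that the edge may depend arbitrarily on the rest of an agent's data. The plausibility penalty is what brings this dependence under control.

The next result shows that the threshold cannot be lowered. It is a version of the critical path theorem of Kajii and Morris (1997), and its proof follows Ui (2001) and Oyama and Takahashi (2020).

**Proposition 2.** *If $\sum_iq_i<1$, then $\mathbb P(C^q_T(U)\mid U)\to1$ for every nonempty open $U$.*

## 4. Equilibrium Selection

Suppose that the agents play a game once, at date $T$. Each has a finite, linearly ordered action set. Payoffs $v_i(a,\theta)$ are continuous in $\theta$. Actions are complements: the gain from raising $a_i$ is nondecreasing in $a_{-i}$. Equilibrium means Bayesian Nash equilibrium, possibly mixed.

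### 4.1. An example: Adopting a treatment

In the example of Section 2.1, let each researcher decide whether to adopt the first treatment. Abstaining pays zero. Adoption pays $\theta_1-\theta_2-\frac14+\frac f2$, where $f$ is the fraction of the others who adopt. With complete information, both unanimous profiles are strict equilibria when $|\theta_1-\theta_2|<\frac14$.

The game has a potential, whose value with $k$ adopters is
$$k\left(\theta_1-\theta_2-\tfrac14\right)+\frac{k(k-1)}{4(n-1)}.$$
It is maximized at $k=n$ if $\theta_1>\theta_2$ and at $k=0$ if $\theta_1<\theta_2$.

If $0<|\theta^*_1+\theta^*_2-1|<0.55$, the public cell reaches parameters at which each action is dominant. The result below then implies that, in the limit of every sequence of equilibria, all adopt when $\theta^*_1>\theta^*_2$ and none adopt when $\theta_1^*<\theta_2^*$. If instead $|\theta^*_1+\theta^*_2-1|>0.55$, the cell stays inside the region of multiplicity and both outcomes survive.

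### 4.2. A general result

**Definition 2.** A profile $a^*$ is a *ceiling* at $\theta$ if there are weights $\lambda_i>0$ and a function $\Phi$ on $\{a:a\ge a^*\}$, uniquely maximized at $a^*$, such that
$$\lambda_i\left[v_i(a_i',a_{-i},\theta)-v_i(a,\theta)\right]\le\Phi(a_i',a_{-i})-\Phi(a)\tag{1}$$
for all $i$, $a\ge a^*$ and $a_i'>a_i$. A *floor* is a ceiling for the reversed order on actions.

The unique maximizer of a weighted potential is both a ceiling and a floor. In particular, so is a strictly risk-dominant equilibrium of a $2\times2$ coordination game.

**Proposition 3.** *Let $\theta^*$ be regular.*

*(i) Suppose that $a^*$ is a ceiling at every point of a path in $K(\theta^*)\cap\operatorname{int}\Theta$ that starts at $\theta^*$. Suppose that at its other end, for every $i$, each action above $a_i^*$ is strictly dominated by a lower action. Then $\mathbb P_{\theta^*}(a\le a^*)\to1$ in every sequence of equilibria. The symmetric statement holds for floors.*

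*(ii) If $a^*$ is a strict Nash equilibrium at every point of $K(\theta^*)$, then $\mathbb P_{\theta^*}(a=a^*)\to1$ in some sequence of equilibria.*

### 4.3. An application: Potential games

Let $d=1$, with no public signal. Suppose that the game has a potential, that the gain from raising one's action is nondecreasing in $\theta$, and that the lowest and highest actions are strictly dominant at the respective ends of $\Theta$.

If $a^*$ uniquely maximizes the potential at an interior $\theta^*$, then it is a ceiling at all lower parameters and a floor at all higher ones. By Proposition 3, it is played with probability tending to one in every sequence of equilibria. Thus, the selection that Frankel et al. (2003) obtain with additive noise holds for every such statistical model.

## 5. Finite vs. Continuous Parameters

With finitely many parameters, an agent's estimate eventually equals the truth, and she is confident that everyone else's does too. With a continuum, estimates always differ by amounts of order $T^{-1/2}$. Each step in the hierarchy of beliefs can move the estimate by that much, and there are infinitely many steps. The drift is stopped only by evidence that all agents share exactly, or by a gap in the set of parameters consistent with that evidence.

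This suggests a role for identifying assumptions even among researchers who do not need them in order to learn. In our example, a shared assumption that fixes $\theta_2$ makes the public trial identify $\theta_1$. When the assumption is correct, it restores common learning.

We have not treated the boundary cases in which $\sum_iq_i=1$, the cell lies in $\overline U$ but not in $U$, or the parameter is irregular. Infinite signal spaces are also outside the scope of our results.

## Appendix A. Proofs

Let $D$ denote KL divergence. Let $M$ be the empirical distribution of signal profiles, $m_i$ its marginal for agent $i$, and $\hat g$ its public marginal. We use three facts.

**(F1)** The posterior density of a type with frequencies $m$ is proportional to $\pi(\theta)e^{-TD(m\|\nu^i_\theta)}$. If $m_T\to m$, then $D(m_T\|\nu^i_\theta)$ converges uniformly in $\theta$. Hence the posterior probability of any neighborhood of $\arg\min_\theta D(m\|\nu^i_\theta)$ tends to one.

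**(F2)** Given such a type and $\theta$, the $T$ profiles are independent. So $M(x)$ has mean $m(x_i)\nu_\theta(x\mid x_i)$ and variance at most $1/T$.

**(F3)** Fix a regular $\theta^*$, and write $Z$ and $K$ for its level set and public cell. Then $K$ is open and closed in $Z$, and $K\cap\operatorname{int}\Theta$ is a connected $(d-r)$-dimensional manifold that is dense in $K$.

To verify (F3), take a point of $Z$ at which $k$ coordinates are at their bounds. Choose $r$ components of $g$ whose derivatives along its face are independent. By the constant rank theorem, they define $Z$ locally. Together with the $k$ binding coordinates, they extend to a chart in which $Z$ is an open piece of $[0,\infty)^k\times\mathbb R^{d-r-k}$. So each point of $Z$ has a neighborhood in $Z$ whose interior part is connected and dense in it, which implies (F3).

In A.1 and A.2, $T$ runs through an increasing sequence of dates, and $\hat g_T$ is a sequence of public frequencies with
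$$\sqrt T\,(\hat g_T-g(\theta^*))\to\xi.\tag{2}$$
There we consider only types whose public frequencies are $\hat g_T$. Each such type is certain that the others' types have this property too.

### A.1. Beliefs near a parameter

**Notation.** Fix $\theta_0\in Z\cap\operatorname{int}\Theta$, and write $\nu=\nu_{\theta_0}$ and $\nu^i=\nu^i_{\theta_0}$. Let $H$ be the space of mean-zero functions in $L^2(\nu)$. Let $\Pi_i$ and $\Pi_0$ be the orthogonal projections onto the subspaces $H_i$ and $H_0$ of functions of $x_i$ and of $w$. We identify a signed measure of total mass zero with its density relative to $\nu$, or to the relevant marginal of $\nu$. Taking a marginal is then the same as projecting.

The derivative of $\theta\mapsto\nu_\theta$ at $\theta_0$ is a linear map $\sigma:\mathbb R^d\to H$. By A1, $\Pi_i\sigma$ is injective. The tangent space of $Z$ at $\theta_0$ is $L=\ker\Pi_0\sigma$. Since $\Pi_i\sigma L\perp H_0$, there is an orthogonal decomposition
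$$H_i=H_0\oplus\Pi_i\sigma L\oplus Y_i.$$
Define linear maps $\tau_i:H\to L$ and $y_i:H\to Y_i$ by
$$\Pi_ie=\Pi_0e+\Pi_i\sigma\tau_i(e)+y_i(e).$$
For $\ell\in L$, we have $\tau_i(\sigma \ell)=\ell$ and $y_i(\sigma \ell)=0$.

By the inverse function theorem, every $m$ near $\nu^i$ has a locally unique, smooth representation
$$m=\nu^i_{t_i(m)}+\eta(m)+\zeta_i(m),\qquad t_i(m)\in Z,\quad\eta(m)\in H_0,\quad\zeta_i(m)\in Y_i.$$
We call $t_i$ the *estimate* and $\zeta_i$ the *residual*. Their derivatives at $\nu^i$ are $\tau_i$ and $y_i$. For the types we consider, $\eta=\hat g_T-g(\theta^*)$.

**The Gaussian model.** Let $Q(e)$ be the squared distance from $e$ to $\sigma\mathbb R^d$, and let
$$\mathcal A=\{e\in H:\Pi_0e=\xi,\ e\perp\sigma L\}.$$
The form $Q$ is positive definite on the directions of $\mathcal A$, because $\sigma\mathbb R^d\cap\ker\Pi_0=\sigma L$. So there is a Gaussian vector $e^*$ on $\mathcal A$ with density proportional to $\exp(-Q/2)$. Put $\tau_i^*=\tau_i(e^*)$ and $y_i^*=y_i(e^*)$. Conditioning on $y_i^*=y$ always refers to the usual Gaussian conditional law, which is defined for every $y$.

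By A2, the subspaces $H_i\cap H_0^\perp$ are linearly independent. Taking adjoints, $e\mapsto(\tau_i(e),y_i(e))_i$ maps $\ker\Pi_0$ onto $\prod_i(L\times Y_i)$. The maps $\tau_j-\tau_i$ and $y_j$ vanish on $\sigma L$. Therefore, for each $i$,
$$\big((\tau_j^*-\tau_i^*)_{j\ne i},\ y_1^*,\dots,y_n^*\big)\text{ is a nondegenerate Gaussian vector.}\tag{3}$$

Let $\Sigma_i$ be the covariance of $y_i^*$, and define $\|y\|_i^2=\langle y,\Sigma_i^{-1}y\rangle$ on $Y_i$. This is twice the KL divergence between the laws of $y_i^*+y$ and $y_i^*$, and it is our local measure of implausibility.

For $j\ne i$, let $A_{ji}$ be the linear part of $y\mapsto\mathbb E[y_j^*\mid y_i^*=y]$. By (3), the conditional covariance $\Sigma_j-A_{ji}\Sigma_iA_{ji}^{\top}$ is positive definite. So there is $\beta_0<1$ such that
$$\|A_{ji}y\|_j\le\beta_0\|y\|_i.\tag{4}$$

**Lemma 1.** *There are constants $\beta<1$ and $C$, and arbitrarily small compact neighborhoods $N_i$ of $\nu^i$, with the following property. Take types of agent $i$ with frequencies $m_T\in N_i$, and let $(\theta,M)$ be distributed according to their beliefs. Write $t_i,\zeta_i$ for the coordinates of $m_T$ and $t_j,\zeta_j$ for those of $m_j$.*

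*(a) $\theta-\hat\theta_i(m_T)$ and $M-F_i(m_T)$ are $O_P(T^{-1/2})$, where $\hat\theta_i$ and $F_i$ are smooth maps with $\hat\theta_i(\nu^i)=\theta_0$ and $F_i(\nu^i)=\nu$.*

*(b) If $m_T\to\nu^i$ and $\sqrt T\zeta_i\to y$, then $\big(\sqrt T(t_j-t_i),\sqrt T\zeta_j\big)_j$ converges in law to $(\tau_j^*-\tau_i^*,y_j^*)_j$ conditioned on $y_i^*=y$.*

*(c) If $\sqrt T\|\zeta_i\|_i\to\infty$, then with probability tending to one, for all $j\ne i$,*
$$\|\zeta_j\|_j\le\beta\|\zeta_i\|_i,\qquad|t_j-t_i|\le C\|\zeta_i\|_i.$$

*Proof.* (a) By A1, $D(\nu^i\|\nu^i_\theta)$ is uniquely minimized at $\theta_0$, with positive definite Hessian $J_i=(\Pi_i\sigma)^\top\Pi_i\sigma$. By the implicit function theorem and compactness, for $m$ near $\nu^i$ there is a unique minimizer $\hat\theta_i(m)$ of $D(m\|\nu^i_\theta)$. It is smooth in $m$, satisfies $\hat\theta_i(\nu^i_t)=t$, and has derivative $J_i^{-1}(\Pi_i\sigma)^\top$ at $\nu^i$.

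Throughout $\Theta$, the divergence exceeds its minimum by an amount between two fixed positive multiples of $|\theta-\hat\theta_i(m)|^2$. By (F1), $\sqrt T(\theta-\hat\theta_i(m_T))$ is therefore tight. If $m_T\to\nu^i$, dominated convergence shows that it converges in law to $\mathcal N(0,J_i^{-1})$.

Now set $F_i(m)(x)=m(x_i)\nu_{\hat\theta_i(m)}(x\mid x_i)$ and apply (F2). Note that $F_i(\nu^i_t)=\nu_t$.

(b) Let $b=\xi+y$, so that $\sqrt T(m_T-\nu^i_{t_i})\to b$. By the proof of (a), $\sqrt T(\theta-t_i)$ converges in law to
$$p\sim\mathcal N\big(J_i^{-1}(\Pi_i\sigma)^\top b,\ J_i^{-1}\big).$$
Along any parameters tending to $\theta_0$, the Lindeberg central limit theorem applies to the deviation of $M$ from its mean in (F2). Scaled by $\sqrt T$, this deviation converges to $(I-\Pi_i)\Gamma$, where $\Gamma$ is standard normal on $H$. The mean itself, as a function of $(m,\theta)$, has derivative $(b,p)\mapsto b+(I-\Pi_i)\sigma p$ at $(\nu^i,\theta_0)$. Hence $\sqrt T(M-\nu_{t_i})$ converges in law to
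$$e=b+(I-\Pi_i)(\sigma p+\Gamma),\tag{5}$$
with $p$ and $\Gamma$ independent.

The pair $(p,e)$ has density proportional to $\exp(-|e-\sigma p|^2/2)$ on $\mathbb R^d\times\{\Pi_ie=b\}$. Integrating out $p$, we find that $e$ has density proportional to $\exp(-Q(e)/2)$ on $\{\Pi_ie=b\}$.

The map $e'\mapsto e'-\sigma\tau_i(e')$ is an affine bijection from $\{e'\in\mathcal A:y_i(e')=y\}$ onto this set, and it preserves $Q$. So $e$ has the law of $e^*-\sigma\tau_i^*$ given $y_i^*=y$. Agent $j$'s estimate and residual at $\nu^j_{t_i}$ are $(t_i,0)$, and the delta method gives (b).

(c) The mean of (5) is $F_i'(\nu^i)b$. By the identity of laws just proved, $y_j(F_i'(\nu^i)y)=A_{ji}y$ for all $y\in Y_i$.

Consider agent $j$'s coordinates at her marginal of $F_i(\nu^i_t+\eta+\zeta)$, as smooth functions of $(t,\eta,\zeta)$. They equal $(t,0)$ when $\eta=\zeta=0$, and the derivative of $\zeta_j$ in $\zeta$ at $(\theta_0,0,0)$ is $A_{ji}$. Fix $\beta_0<\beta_1<\beta<1$. By (4) and the mean value theorem, on a small neighborhood,
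$$\|\zeta_j\|_j\le\beta_1\|\zeta\|_i+C_1|\eta|,\qquad|t_j-t|\le C_1(\|\zeta\|_i+|\eta|).$$
By (2) and (a), both $\eta$ and $M-F_i(m_T)$ are $o_P(\|\zeta_i\|_i)$. This proves (c). $\square$

### A.2. Contagion along the public cell

Call a pure strategy profile *self-sustaining* if no type gains by switching to a lower action. Fix such a profile at each date, and fix $a^*$. A type of agent $i$ is *high* if her public frequencies are $\hat g_T$ and she plays above $a_i^*$.

Let $\Lambda_i$ be the set of limit points, as $T\to\infty$, of the frequencies of agent $i$'s high types. Let
$$\Lambda=\{t\in Z:\nu^i_t\in\Lambda_i\text{ for some }i\}.$$
These sets are closed.

**Lemma 2.** *Let $R$ be a connected open subset of the manifold $Z\cap\operatorname{int}\Theta$, at every point of which $a^*$ is a ceiling. If $\Lambda$ meets $R$, then $R\subseteq\Lambda$.*

*Proof.* Suppose not. Then $\Lambda$ has a boundary point in $R$. We derive a contradiction in four steps.

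**Step 1: A penalized score.**

Work in a chart around the boundary point. Take a nearby point outside $\Lambda$, and a point $\theta_0\in\Lambda$ closest to it. Let $\psi$ be minus the squared distance to their midpoint. Then $d\psi(\theta_0)\ne0$, and $\psi<\psi(\theta_0)$ at all other points of $\Lambda$ in the chart.

Apply A.1 at $\theta_0$. Take the $N_i$ small enough that all estimates considered below lie in a compact part of this chart. By (1),
$$v_i(l,a^*_{-i},\theta)<v_i(a^*,\theta)\quad\text{for all }l>a_i^*\tag{6}$$
holds at $\theta=\theta_0$. Shrink $N_i$ so that it also holds at $\hat\theta_i(m)$ for every $m\in N_i$.

For $c>0$, define the score
$$\Psi_i(m)=\psi(t_i(m))-c\|\zeta_i(m)\|_i.$$
Let $\Psi^*$ be its maximum over all $i$ and $m\in\Lambda_i\cap N_i$. Then $\Psi^*\ge\psi(\theta_0)$.

Points of $\Lambda_i\cap N_i$ have $\eta=0$. As $c\to\infty$, the residuals of the maximizers tend to zero. Their limit points thus have the form $\nu^i_t$ with $t\in\Lambda$ and $\psi(t)\ge\psi(\theta_0)$, which forces $t=\theta_0$. We can therefore fix $c$ so large that:

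- for every maximizer $(i,m)$ and every $j$, agent $j$'s marginal of $F_i(m)$ is interior to $N_j$;
- $c(1-\beta)$ exceeds $C$ times the Lipschitz constant of $\psi$.

Let $\Psi_T$ be the largest score of a high type at date $T$, over all $i$ and all frequencies in $N_i$. Pass to a subsequence of dates along which $\Psi_T\to\Psi^*$.

**Step 2: Types that attain $\Psi_T$ have residuals of order $T^{-1/2}$.**

Otherwise, along a subsequence, these types belong to one agent $i$, their frequencies converge to a maximizer, and $\sqrt T\|\zeta_i\|_i\to\infty$. Apply Lemma 1(a) and (c). By the choice of $c$, with probability tending to one, every other agent $j$ has frequencies in $N_j$ and a score strictly above $\Psi_T$. In that event no other agent is high. By complementarity, (6) and Lemma 1(a), our type eventually gains by switching to $a_i^*$, a contradiction.

It follows that the limit points of these types have zero residual. Hence $\Psi^*=\psi(\theta_0)$.

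**Step 3: Limit strategies and their incentive constraints.**

Give a type with frequencies $m\in N_i$ the scaled coordinates
$$u=\sqrt T\,\big(\psi(t_i(m))-\Psi_T\big),\qquad y=\sqrt T\,\zeta_i(m).$$
High types satisfy $u\le c\|y\|_i$, with equality for those in Step 2.

For $l>a_i^*$, let $E_{il}\subseteq\mathbb R\times Y_i$ be the set of limit points of the scaled coordinates of high types who play $l$. These sets are closed and lie in $\{u\le c\|y\|_i\}$. By Step 2, at least one is nonempty. Define
$$\bar s_i(u,y)=\max\{l:(u',y)\in E_{il}\text{ for some }u'\ge u\},$$
with value $a_i^*$ if there is no such $l$.

The bound on $E_{il}$ makes $\bar s_i$ upper semicontinuous. It is nonincreasing in $u$, and it equals $a_i^*$ for $u>c\|y\|_i$. If $\bar s_i(\cdot,y)$ equals $l$ at $u$ and is lower at all points to the right of $u$, then $(u,y)\in E_{il}$.

Put $\omega_j=d\psi(\theta_0)\tau_j^*$. We claim that for every $(u,y)\in E_{il}$ and every $l'<l$,
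$$\mathbb E\big[v_i(l,\bar s_{-i},\theta_0)-v_i(l',\bar s_{-i},\theta_0)\ \big|\ y_i^*=y\big]\ge0,\tag{7}$$
where each $\bar s_j$ is evaluated at $(u+\omega_j-\omega_i,\ y_j^*)$.

To prove this, take high types who play $l$ and whose scaled coordinates converge to $(u,y)$. Their residuals tend to zero and $\psi(t_i)\to\psi(\theta_0)$, so their frequencies converge to $\nu^i$. Under their beliefs, Lemma 1 gives $\theta\to\theta_0$ and $m_j\to\nu^j$ in probability. It also shows that the others' scaled coordinates converge in law to $(u+\omega_j-\omega_i,y_j^*)_j$ given $y_i^*=y$.

Pass to a subsequence along which the others' coordinates and actions converge jointly in law. By Skorokhod's representation theorem, we may take the convergence to be almost sure. By the definition of the sets $E_{jl}$, each limit action is then at most $\bar s_j$ evaluated at the limit coordinates. Our types weakly prefer $l$ to $l'$. Taking limits and using complementarity gives (7).

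**Step 4: Adding up the constraints.**

Consider the random path of action profiles
$$a(z)=\big(\bar s_j(z+\omega_j,\ y_j^*)\big)_j,\qquad z\in\mathbb R.$$
It is nonincreasing, equals $a^*$ for large $z$, and has a limit $a(-\infty)\ge a^*$.

Agent $i$'s jumps occur at $z=u-\omega_i$, where $u$ ranges over the finitely many jump points of $\bar s_i(\cdot,y_i^*)$. These points, and the actions $l>l'$ on either side of them, are measurable functions of $y_i^*$. By (3) and $d\psi(\theta_0)\neq0$, each difference $\omega_j-\omega_i$ with $j\ne i$ has a density given $(y_1^*,\dots,y_n^*)$. So almost surely no two agents jump at the same $z$.

Take $\Phi$ and $\lambda_i$ from the definition of a ceiling at $\theta_0$. Summing (1) over the jumps gives
$$\Phi(a(-\infty))-\Phi(a^*)\ \ge\ \sum_i\lambda_i\sum_{\text{jumps of }i}\big[v_i(l,\bar s_{-i},\theta_0)-v_i(l',\bar s_{-i},\theta_0)\big].$$
At agent $i$'s jump point $u$, we have $(u,y_i^*)\in E_{il}$, and $\bar s_j$ is evaluated at $(u+\omega_j-\omega_i,y_j^*)$. Condition the $i$-th term on $y_i^*$ and apply (7). The right side then has nonnegative expectation.

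Since $a^*$ uniquely maximizes $\Phi$, it follows that $a(-\infty)=a^*$ almost surely. In other words, $\bar s_j(\cdot,y)\equiv a_j^*$ for every $j$ and almost every $y\in Y_j$.

Finally, take a point $(u,y)$ of a nonempty $E_{il}$. By (3), for $j\ne i$ the law of $y_j^*$ given $y_i^*=y$ is absolutely continuous with respect to its unconditional law. So (7) with $l'=a_i^*$ reads $v_i(l,a^*_{-i},\theta_0)\ge v_i(a^*,\theta_0)$. This contradicts (6). $\square$

### A.3. Proof of Proposition 1

**Part (i).** By (F3), there are disjoint compact neighborhoods $O$ of $K$ and $O'$ of $Z\setminus K$ in $\Theta$, with $O\subseteq U$. (The set $O'$ may be empty.) The smooth function $\kappa(\theta)=D(g(\theta^*)\|g(\theta))$ vanishes exactly on $Z$. Choose $\varepsilon>0$ such that:

1. $\{\kappa\le\varepsilon\}\subseteq O\cup O'$;
2. for no $i$ and $m$ does $D(m\|\nu^i_\theta)\le\varepsilon$ hold both at a point of $O$ and at a point of $O'$;
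3. $\varepsilon$ is not a critical value of $\kappa$ on the relative interior of any face of $\Theta$, where vertices count as critical points.

The first two conditions hold for all small $\varepsilon$, by compactness, A1 and Pinsker's inequality. The third holds for almost every $\varepsilon$, by Sard's theorem.

Define the continuous function $V_i(m)=\min_{\theta\in O}D(m\|\nu^i_\theta)$. Agent $i$'s plausibility test is the event
$$G_i=\big\{V_i(m_i)\le\varepsilon,\ |\hat g-g(\theta^*)|\le T^{-1/4}\big\}.$$
Let $G=\bigcap_iG_i$. By Chebyshev's inequality, $\mathbb P_{\theta^*}(G)\to1$. It suffices to show that $\mathbb P(G\cap U\mid h_i)\to1$ uniformly over types in $G_i$, since then $G\subseteq C^q_T(U)$ for large $T$.

By compactness, it is enough to consider types in $G_i$ whose frequencies converge to some $m$. Then $V_i(m)\le\varepsilon$, and the public marginal of $m$ is $g(\theta^*)$. Let $\theta$ be any minimizer of $D(m\|\nu^i_\theta)$ on $\Theta$. Convexity gives
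$$\kappa(\theta)\le D(m\|\nu^i_\theta)\le\varepsilon,$$
so $\theta\in O\subseteq U$ by conditions 1 and 2.

For $j\neq i$, let $m^j$ be agent $j$'s marginal of $m(x_i)\nu_\theta(x\mid x_i)$. By (F1), (F2) and continuity, it remains to show that $V_j(m^j)<\varepsilon$ for every such $\theta$.

The ratio $m^j/\nu^j_\theta$ is the conditional expectation of $m/\nu^i_\theta$ given $x_j$, under $\nu_\theta$. So by convexity again,
$$V_j(m^j)\le D(m^j\|\nu^j_\theta)\le D(m\|\nu^i_\theta)\le\varepsilon.$$
Suppose that equality holds throughout. By strict convexity, $m/\nu^i_\theta$ coincides on $S$ with a function of $x_j$. By A2, it is a function of $w$.

The nonnegative function $\theta'\mapsto D(m\|\nu^i_{\theta'})-\kappa(\theta')$ then vanishes at $\theta$. Both this function and $D(m\|\nu^i_{\theta'})$ are minimized at $\theta$. Hence $\theta$ is a critical point of $\kappa$ on its face, with $\kappa(\theta)=\varepsilon$. This contradicts condition 3.

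**Part (ii).** Consider the game with actions $0$ and $1$ and payoffs
$$v_i(a)=a_i\Big(\prod_{j\ne i}a_j-q_i\Big).$$
It has the potential $\prod_ja_j-\sum_jq_ja_j$. Since $\sum_jq_j>1$, the potential is uniquely maximized at $a^*=0$, which is therefore a ceiling everywhere.

Let a type of agent $i$ play $1$ if and only if she assigns probability at least $q_i$ to $U$ and at least $q_i$ to $C^q_T(U)$. Everyone plays $1$ on $C^q_T(U)$, so this profile is self-sustaining.

Suppose that $\mathbb P_{\theta^*}(C^q_T(U))$ stays above a positive constant along a subsequence. By Chebyshev's inequality, $C^q_T(U)$ then contains histories with $M-\nu_{\theta^*}=O(T^{-1/2})$. Along a further subsequence, their public frequencies satisfy (2). For these frequencies, $\theta^*\in\Lambda$. By (F3) and Lemma 2, $K\cap\operatorname{int}\Theta\subseteq\Lambda$.

However, (F3) also shows that $K\cap\operatorname{int}\Theta$ contains a point $t\notin\overline U$. By (F1) and A1, types whose frequencies converge to $\nu^i_t$ assign vanishing probability to $U$. So $t\notin\Lambda$, a contradiction.

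**The last statement.** If $r=d$, then $K=\{\theta^*\}$ and part (i) applies to every neighborhood of $\theta^*$. If $r<d$, then $K$ has positive dimension and part (ii) applies to a small ball around $\theta^*$. $\square$

### A.4. Proof of Proposition 2

At each date, choose sets of types $G_1,\dots,G_n$, with intersection $G$, to maximize
$$\mathbb P(U\cap G)-\sum_iq_i\mathbb P(G_i).$$
Removing one type cannot raise the objective, so $\mathbb P(U\cap G\mid h_i)\ge q_i$ on $G_i$. Hence $G\subseteq C^q_T(U)$.

By A1 and the law of large numbers, each agent's infinite history determines $\theta$ almost surely. By martingale convergence, $\mathbb P(U\mid h_i)$ tends to the indicator of $U$. The feasible choice $\{\mathbb P(U\mid h_i)\ge\frac12\}$ therefore gives a value tending to $(1-\sum_iq_i)\mathbb P(U)$. The maximum is at most $(1-\sum_iq_i)\mathbb P(U\cap G)$. Thus $\mathbb P(U\cap G)\to\mathbb P(U)$. $\square$

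### A.5. Proof of Proposition 3

**Part (i).** Being a ceiling is an open condition on $\theta$. Indeed, label actions by integers and add a small positive multiple of $\sum_i a_i$ to $\Phi$. This makes (1) strict and preserves the unique maximum. So the path lies in a connected open set $R\subseteq Z\cap\operatorname{int}\Theta$ on which $a^*$ is a ceiling.

Given a sequence of equilibria, replace each type's mixed action by the highest action in its support. By complementarity, the resulting profiles are self-sustaining.

Suppose that $\mathbb P_{\theta^*}(a\le a^*)$ does not tend to one. As in A.3, we obtain public frequencies satisfying (2) for which $\theta^*\in\Lambda$. By Lemma 2, the other end $t$ of the path belongs to $\Lambda$. But the beliefs of types whose frequencies converge to $\nu^i_t$ concentrate at $t$. By strict dominance, these types eventually do not play above $a_i^*$, a contradiction. Reversing the order on actions gives the statement for floors.

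**Part (ii).** By compactness, $a^*$ is a strict equilibrium, with a uniform margin, on some open $U\supseteq K$. Require every type who assigns probability at least $q_i$ to each of $U$ and $C^q_T(U)$ to play $a_i^*$, and take an equilibrium of this constrained finite game.

Everyone plays $a^*$ on $C^q_T(U)$. Payoffs are bounded, so when all $q_i$ are close enough to one, the constrained types are playing best replies. The profile is then an equilibrium of the original game, and Proposition 1(i) gives $\mathbb P_{\theta^*}(a=a^*)\to1$. $\square$
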